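\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gsub}{\mathrm{gsub}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bdim}{\mathbf{dim}\,}
\newcommand{\SN}{\mathcal{S}_{[N]}}
\newcommand{\fn}{\mathfrak{n}}

\title[Desingularizing Cyclic Quiver Grassmannians]{Desingularizing Cyclic Quiver Grassmannians by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\"utz and Reineke desingularized all quiver Grassmannians for nilpotent representations of an equioriented cycle. We derive their theorem from one polynomial change of variables, which makes the defining equations linear.
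\end{abstract}

\maketitle

\section{Introduction}

A nilpotent representation $M$ of the equioriented cycle is a cyclically graded vector space with a nilpotent operator $A$ of degree one. Its quiver Grassmannians are the varieties of graded $A$-invariant subspaces. They include the finite approximations of degenerate affine Grassmannians and flag varieties \cite{FFR,Pue}, and in general they are singular and reducible. P\"utz and Reineke \cite[Theorem~3.17]{PR} showed that each of them is desingularized by a disjoint union of quiver Grassmannians for a cylinder quiver.

Two methods are known for results of this kind. The homological method of \cite{CFR13}, extended in \cite{KS,CBS}, rests on resolutions and on the vanishing of extension groups. It is followed in \cite{PR}, together with an irreducibility result from \cite{CEFR}. The shorter method builds the smooth variety inductively, as a tower of Grassmann bundles. It appears in \cite[Section~3]{FFR} for the loop, and in \cite[Section~7]{FLP} and \cite[Theorem~3.21]{PR} for the cycle. In either case one also has to identify the irreducible components of the singular variety. For this, \cite{PR} uses the classification of nilpotent representations and the irreducibility of strata \cite[Lemma~2.4]{CFR12}.

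Here we replace all of these ingredients by one identity. A point of the desingularization, equipped with a basis, is a solution $(x,f)$ of the matrix equation $Af=fx$. If $B$ is a suitable right inverse of $A$ on its image, then
\[ Af-fx=A(f-Bfx), \]
and the substitution $g=f-Bfx$ is invertible because $x$ is nilpotent. The equation becomes $Ag=0$, so its solutions form an affine space. This gives smoothness and irreducibility in one step, with no induction and no relative Grassmannians. It also gives the only fact about isomorphism classes that is needed, so we never decompose a representation. The proof uses only linear algebra and elementary properties of varieties and ordinary Grassmannians.

The idea closest to ours is Reineke's realization of quiver Grassmannians as framed moduli spaces \cite[Proposition~3.9]{Rei}; see also \cite{Fed}, \cite[Section~3.2]{FFR} and \cite{Pue}. The inverse of our substitution is a filtered version of the map used there. In those papers $M$ has to be injective, and for the truncated cycle $x$ runs through a module variety which is usually singular. Our observation is that filtering by the images of the powers of $A$ removes both restrictions: $M$ is arbitrary, and $x$ runs through a vector space. The desingularization itself, and the argument that it is injective over a stratum, are taken from \cite{FFR,PR}.

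Section~\ref{sec:cycle} fixes the notation. Section~\ref{sec:desing} contains the change of variables and the proof of the theorem. In Section~\ref{sec:torus} we check torus equivariance and work out an example. Results from the literature are numbered as in the arXiv versions.

\section{Quiver Grassmannians for the Equioriented Cycle}\label{sec:cycle}

In this section we express the objects of \cite{PR} in terms of graded linear algebra. Vector spaces are finite dimensional over $\C$, although any algebraically closed field would do. Varieties are reduced, but may be reducible.

\subsection{Representations as Graded Operators}
The quiver $\Delta_n$ has vertex set $\Z_n=\Z/n\Z$ and arrows $i\to i+1$. We view a representation as a graded space $M=\bigoplus_{i\in\Z_n}M^{(i)}$ with an operator $A$ such that $AM^{(i)}\subseteq M^{(i+1)}$, and we use the letter $A$ for every representation. Morphisms are the linear maps of degree zero which commute with $A$. The dimension vector of a graded space is denoted by $\bdim$.

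Fix $L\geq 1$. All representations of $\Delta_n$ are assumed to satisfy $A^L=0$; as $L$ is arbitrary, this covers all nilpotent representations. Each one is filtered by the graded subspaces $M_k:=A^kM$, and
\[ M=M_0\supseteq M_1\supseteq\dots\supseteq M_L=0,\qquad AM_k=M_{k+1}. \]
A basis is \textbf{adapted} to a chain of graded subspaces if it consists of homogeneous vectors and contains a basis of each member of the chain.

\subsection{Strata and Desingularizations}
The \textbf{quiver Grassmannian} $\Gr_\be(M)$ is the set of graded subspaces $U\subseteq M$ with $AU\subseteq U$ and $\bdim U=\be$. It is closed in $\prod_i\Gr_{e_i}(M^{(i)})$. For a representation $N$, the \textbf{stratum} $\SN$ consists of those $U\in\Gr_\be(M)$ which are isomorphic to $N$.

\begin{defi}
A \textbf{desingularization} of a variety $Y$ is a projective morphism $\pi:X\to Y$, with $X$ smooth, which is an isomorphism over a dense open subset of $Y$ whose preimage is dense in $X$.
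\end{defi}

\section{Construction of the Desingularization}\label{sec:desing}

In this section we describe the varieties of \cite{PR} by flags, linearize their equations and deduce the main theorem.

\subsection{Flags and the Equioriented Cylinder}
The cylinder quiver has vertices $(i,k)$ for $i\in\Z_n$ and $1\leq k\leq L$, and arrows $(i,k)\to(i,k+1)\to(i+1,k)$ for $k<L$. The representation $\hat M$ of this quiver has the space $A^{k-1}M^{(i)}$ at $(i,k)$. The arrows of the first kind act by $A$, and those of the second kind by inclusion.

Let $N$ be another representation of $\Delta_n$. Given subspaces $F^{(i,k)}\subseteq\hat M^{(i,k)}$, put $U_k:=\bigoplus_iF^{(i,k+1)}$ for $0\leq k<L$. This identifies the projective variety
\[ X(N,M):=\Gr_{\bdim\hat N}(\hat M) \]
of subrepresentations of $\hat M$ of dimension vector $\bdim\hat N$ with the variety of flags of graded subspaces $U_\bullet=(U_0\supseteq U_1\supseteq\dots\supseteq U_L=0)$ such that
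\begin{equation}\label{eq:flags}
U_k\subseteq M_k,\qquad AU_k\subseteq U_{k+1},\qquad \bdim U_k=\bdim N_k\qquad(0\leq k<L).
\end{equation}
We only use this description from now on. The restriction functor of \cite{PR} sends $U_\bullet$ to $U_0$.

\subsection{The Change of Variables}
Consider the vector spaces of linear maps
\begin{align*}
\fn&:=\{x:N\to N \text{ of degree } 1 \mid xN_k\subseteq N_{k+1}\text{ for all }k\},\\
H&:=\{f:N\to M \text{ of degree } 0 \mid fN_k\subseteq M_k\text{ for all }k\},
\end{align*}
and the variety
\[ Z:=\{(x,f)\in\fn\times H\mid Af=fx\}. \]

\begin{lem}\label{lem:linear}
There is an isomorphism $Z\cong\fn\times\{g\in H\mid Ag=0\}$ which preserves the first coordinate. In particular, $Z$ is an affine space.
\end{lem}

\begin{proof}
Choose a basis of $M$ adapted to $M_\bullet$. Send each basis vector in $M_{k+1}\setminus M_{k+2}$, for $k\geq0$, to a homogeneous $A$-preimage in $M_k$, and send those outside $M_1$ to zero. This defines an operator $B$ on $M$ of degree $-1$ with
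\[ BM_{k+1}\subseteq M_k\quad\text{for all }k\geq 0,\qquad ABv=v\quad\text{for all }v\in M_1. \]
For $(x,f)\in\fn\times H$ we have $fxN_k\subseteq M_{k+1}$. Hence $Bfx\in H$ and $ABfx=fx$. Since $x^L=0$, the substitution
\[ g=f-Bfx\qquad\text{has the inverse}\qquad f=g+Bgx+\dots+B^{L-1}gx^{L-1}. \]
Thus $(x,f)\mapsto(x,g)$ is an automorphism of the variety $\fn\times H$, and it satisfies $Ag=Af-fx$.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $N$ and $M$ be representations of $\Delta_n$.
\begin{itemize}
\item[(i)] If $X(N,M)$ is non-empty, then it is smooth and irreducible.
\item[(ii)] If $\bdim N_k=\bdim M_k$ for all $k\geq 0$, then $N\cong M$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $Z^\circ\subseteq Z$ be the open subset where $f$ is injective. There is a morphism
\[ q:Z^\circ\to X(N,M),\qquad(x,f)\mapsto(fN_k)_k, \]
because $AfN_k=fxN_k\subseteq fN_{k+1}$. Call a graded linear bijection $f:N\to U_0$ with $fN_k=U_k$ for all $k$ a \textbf{frame} of $U_\bullet$. By \eqref{eq:flags}, every $U_\bullet\in X(N,M)$ has a frame, and $q^{-1}(U_\bullet)$ consists of the pairs $(f^{-1}Af,f)$ with $f$ a frame. So $q$ is surjective, and $X(N,M)$ is irreducible by Lemma~\ref{lem:linear}.

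As for any variety of flags, each point has a neighbourhood $O$ with a frame $s(U_\bullet)$ depending regularly on $U_\bullet\in O$. (Extend each vector of an adapted basis to a homogeneous local section of the last $U_k$ containing it; linear independence is an open condition.) Let $P$ be the group of graded linear automorphisms of $N$ preserving every $N_k$. The frames of $U_\bullet$ are the maps $s(U_\bullet)p$ with $p\in P$. Hence $q^{-1}(O)\cong O\times P$, since $f^{-1}Af$ and $s(U_\bullet)^{-1}f$ are regular by Cramer's rule. By Lemma~\ref{lem:linear} this product is smooth, and therefore so is $O$.

(ii) Now $M_\bullet\in X(N,M)$, so $Z^\circ$ is non-empty. Projections from products are open maps, so by Lemma~\ref{lem:linear} the image of $Z^\circ$ in $\fn$ is a non-empty open set. For $(x,f)\in Z^\circ$ the map $f$ is bijective. Thus for every $x$ in this open set, the graded space $N$ with the operator $x$ is a representation isomorphic to $M$. Replacing $M$ by $N$ gives a second non-empty open subset of $\fn$, on which this representation is isomorphic to $N$. The two subsets meet, since $\fn$ is a vector space.
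\end{proof}

\begin{rem}
Statement (ii) is classical, and is usually read off from the graded Jordan normal form. The proof above finds a dense $P$-orbit in $\fn$, in the spirit of Richardson's theorem; see \cite{ES} for such orbits in the setting of quivers.
\end{rem}

\subsection{The Desingularization Map}
Fix $M$ and $\be$. For $N\in\Gr_\be(M)$ let
\[ \pi_N:X(N,M)\to\Gr_\be(M),\qquad U_\bullet\mapsto U_0. \]
This is well defined because $AU_0\subseteq U_1\subseteq U_0$.

\begin{defi}\label{def:generic}
The set $\gsub_\be(M)$ of \textbf{generic subrepresentation types} consists of the classes $[N]$ for which $\overline{\SN}$ is an irreducible component of $\Gr_\be(M)$.
\end{defi}

\begin{rem}
This is the meaning given to the notion in \cite[Remark~3.12]{PR}. The wording of \cite[Definition~3.11]{PR} asks for $\SN$ to be open in $\Gr_\be(M)$, which has to be read as containing a non-empty open subset. Indeed, take $n=1$, $\dim M=4$ and $A$ of rank one. Then $\Gr_2(M)$ consists of the two projective planes $\{U\subseteq\ker A\}$ and $\{U\supseteq AM\}$, which meet in a line. The first plane is a single stratum, and it is not open.
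\end{rem}

The main theorem reads as follows. Its proof comes after the corresponding statement for one stratum.

\begin{thm}[{\cite[Theorem~3.17]{PR}}]\label{thm:main}
For every nilpotent representation $M$ of $\Delta_n$ and every dimension vector $\be$, the morphism
\[ \pi=\bigsqcup_{[N]}\pi_N:\bigsqcup_{[N]\in\gsub_\be(M)}\Gr_{\bdim\hat N}(\hat M)\longrightarrow\Gr_\be(M) \]
is a desingularization. The varieties $\Gr_{\bdim\hat N}(\hat M)$ are irreducible, and there is one for each irreducible component of $\Gr_\be(M)$.
\end{thm}

\begin{prop}\label{prop:stratum}
Let $N\in\Gr_\be(M)$, generic or not. The image of $\pi_N$ is irreducible and equal to $\overline{\SN}$. The stratum $\SN$ is open in it, and $\pi_N$ is an isomorphism over $\SN$.
\end{prop}

\begin{proof}
Each $U\in\SN$ is the image of the flag $\sigma(U):=(A^kU)_k\in X(N,M)$. So the image $Y$ of $\pi_N$ contains $\SN$. It is closed because $X(N,M)$ is projective, and irreducible by Proposition~\ref{prop:smooth}(i).

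By \eqref{eq:flags}, every $U_\bullet\in X(N,M)$ satisfies
\begin{equation}\label{eq:inclusion}
A^kU_0\subseteq U_k\qquad(0\leq k\leq L).
\end{equation}
Hence $\bdim A^kU\leq\bdim N_k$ for all $U\in Y$. The locus where all these bounds are attained is open in $Y$, by semicontinuity of rank. It equals $\SN$ by Proposition~\ref{prop:smooth}(ii). As it contains $N$, we get $Y=\overline{\SN}$.

If $U_0\in\SN$, then the inclusions \eqref{eq:inclusion} are equalities by dimension, so $U_\bullet=\sigma(U_0)$. Thus $\sigma$ is inverse to $\pi_N$ over $\SN$. It is a morphism because each $A^k|_{U^{(i)}}$ has constant rank on $\SN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:smooth}(ii) there are finitely many non-empty strata. By Proposition~\ref{prop:stratum} their closures are irreducible, so every irreducible component of $\Gr_\be(M)$ is such a closure. Different strata have different closures, since they are disjoint and each is open and dense in its closure. Hence $[N]\mapsto\overline{\SN}$ is a bijection from $\gsub_\be(M)$ to the set of components.

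By Proposition~\ref{prop:smooth}(i), the source of $\pi$ is a finite disjoint union of smooth irreducible projective varieties. In particular $\pi$ is projective. For $[N]\in\gsub_\be(M)$, let $O_N$ be the set of points of $\SN$ which lie on no other component. It is open in $\Gr_\be(M)$ and dense in $\overline{\SN}$. By Proposition~\ref{prop:stratum}, the set $\pi^{-1}(O_N)$ equals $\pi_N^{-1}(O_N)$ and maps isomorphically onto $O_N$. Being non-empty and open, it is dense in $X(N,M)$. So the disjoint union of the $O_N$ is the required dense open subset.
\end{proof}

\section{Torus Equivariance and an Example}\label{sec:torus}

In this section we recover the equivariance statement \cite[Lemma~5.3]{PR} and illustrate the change of variables.

\subsection{Torus Action on the Desingularization}
Let $G$ be the group of graded linear automorphisms $t$ of $M$ with $tAt^{-1}\in\C^*A$.

\begin{prop}
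The group $G$ acts on $\Gr_\be(M)$ and on every $X(N,M)$, and $\pi$ is $G$-equivariant.
\end{prop}

\begin{proof}
For $t\in G$ and any subspace $U\subseteq M$ we have $tAU=AtU$. So $t$ maps invariant subspaces to invariant subspaces, stabilizes each $M_k$ and preserves the conditions \eqref{eq:flags}. The map $U_\bullet\mapsto U_0$ commutes with $t$.
\end{proof}

\begin{rem}
The torus $T=(\C^*)^{d+1}$ of \cite{LP,PR} is defined by a homogeneous basis of $M$ consisting of $d$ Jordan chains $b_j,Ab_j,A^2b_j,\dots$. An element $\gamma=(\gamma_0,\dots,\gamma_d)$ multiplies $A^rb_j$ by $\gamma_j\gamma_0^r$, and acts on the spaces of $\hat M$ by restriction. Since $\gamma A\gamma^{-1}=\gamma_0A$, the torus acts through $G$. Hence $\pi$ is $T$-equivariant.
\end{rem}

\subsection{Example}
Let $n=1$ and $M=\C^2\oplus\C^2$ with $A(v,w)=(0,v)$. We can take $B(v,w)=(w,0)$. Let $N$ be the Jordan block with basis $b$, $Ab$. An element $x\in\fn$ is given by $xb=\lambda Ab$ with $\lambda\in\C$. A solution of $Ag=0$ is given by $g(b)=(0,u)$ and $g(Ab)=(0,v)$ with $u,v\in\C^2$. So $Z\cong\C^5$, and $f=g+Bgx$ is the map
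\[ f(b)=(\lambda v,u),\qquad f(Ab)=(0,v). \]
Omitting one zero and one repeated entry, the Pl\"ucker coordinates of $U_0=fN$ are
\[ [\lambda v_1^2:\lambda v_1v_2:\lambda v_2^2:u_1v_2-u_2v_1]. \]
These points sweep out $\Gr_2(M)$, which is a quadric cone with vertex $\ker A$. The map $\pi_N$ contracts the projective line $\{\lambda=0\}\subset X(N,M)$ to the vertex and is an isomorphism elsewhere.

\end{document}
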